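\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\gc}{\tilde g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\title[Instability in conformal spheres via translations]{On the instability of minimal submanifolds\\ in conformal spheres via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a positively curved $n$-sphere in the round conformal class has no closed stable minimal submanifold of dimension $1\le k\le n-2$: in stereographic coordinates, some translation decreases the volume. This contains the theorem of Franz and Trinca on $\delta$-pinched conformal spheres.
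\end{abstract}

\maketitle

\section{Introduction}

A closed $k$-dimensional submanifold $\Sigma$ of a Riemannian manifold is \emph{minimal} if its $k$-volume has zero first derivative along every smooth variation. It is \emph{stable} if, in addition, the second derivative is never negative.

A conjecture of Lawson and Simons \cite{LS} predicts that every closed minimal submanifold of a compact, simply connected, $\frac14$-pinched manifold is unstable. A metric is called \emph{$\delta$-pinched}, for $\delta>0$, if its sectional curvatures satisfy $0<\delta\max K<\min K$ at each point. Franz and Trinca \cite{FT} studied the conjecture for metrics conformal to the round one. This note gives an elementary proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\gc$ be a metric of positive sectional curvature on $S^n$, conformal to the round metric. Then every closed minimal submanifold of $(S^n,\gc)$ of dimension $1\le k\le n-2$ is unstable.
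\end{theorem}

A $\delta$-pinched metric has positive curvature, and necessarily $\delta<1$. An integer $k\le n-\delta^{-1}$ is therefore at most $n-2$, and the full result of \cite{FT} follows.

\begin{corollary}[{\cite[Theorem 1.1]{FT}}]\label{cor:FT}
If $\gc$ is conformal to the round metric and $\delta$-pinched, then $(S^n,\gc)$ has no closed stable minimal submanifold of dimension $2\le k\le n-\delta^{-1}$.
\end{corollary}

\begin{remark}
With a suitable choice of the pole of the stereographic projection, the same proof covers nonnegative curvature. See Proposition~\ref{prop:nonneg}.
\end{remark}

\subsection{Previous results}

The round case is due to Simons \cite{Simons}, and Lawson and Simons \cite{LS} extended it to varifolds and currents. These papers introduced the device of summing the second variation over a finite family of vector fields, which we use too. For progress on the conjecture outside the round conformal class, see \cite{Howard,HW} and the introduction of \cite{FT}. The works closest to ours are the following.

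\begin{itemize}
\item \emph{Pinched conformal spheres.} Franz and Trinca \cite{FT} multiply Simons' vector fields by the inverse of the conformal scale and transform each term of the index form under the change of metric. The trace contains a mean curvature term of the wrong sign, which they control with a second integral identity and the pinching.

\item \emph{Nonnegatively curved conformal spheres.} Chen \cite[Corollary 1.8]{Chen} replaced pinching by nonnegative curvature, for $2\le k\le n-2$, and also for $k=1$ when $3\le n\le5$. He follows the same scheme, but brings in the curvature of planes \emph{normal} to $\Sigma$. The use of these planes is his idea. Our statements add to his only the case $k=1$, $n\ge6$, so our contribution is mainly the proof.

\item \emph{Conformal Euclidean domains.} De Carvalho, Santos and Trinca \cite{CST} treat free boundary minimal submanifolds with $2\le k\le n-2$, and remark that closed ones are allowed in positive curvature. They work over a flat background with rescaled constant vector fields, again by transforming the index form. The curvature computation in Lemma~\ref{lem:hess} below appears, in the form of an identity, in \cite{Chen} and \cite{CST}.
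\end{itemize}

\subsection{Heuristics and further developments}

For $\gc=e^{2f}g$ with $g$ Euclidean, the $k$-volume is the Euclidean one weighted by $e^{kf}$. A strictly concave $f$ should make it profitable to slide $\Sigma$ sideways. This is familiar for the Gaussian weight, where translations are unstable directions of self-shrinkers \cite{CM}. Positive curvature gives a weaker form of concavity: the Hessian of $f$ has negative trace on every two-plane. That suffices as soon as $\Sigma$ has two normal directions.

Hypersurfaces lie outside both Theorem~\ref{thm:main} and Corollary~\ref{cor:FT}. A closed embedded hypersurface of $S^n$ is two-sided, so, if it is minimal, its unit normal is an unstable direction in positive curvature. We make no claim about one-sided immersed hypersurfaces.

\subsection{Idea of the proof and structure of the paper}

We project stereographically from a point outside $\Sigma$ and move $\Sigma$ by genuine translations, with no rescaling and no projection to the normal bundle. Translations preserve the Euclidean volume element, so only the weight has to be differentiated. The Laplacian of the volume with respect to the translation vector turns out to be $k$ times the integral of the normal trace of $\Hess f$, and this trace is negative at every point. The argument needs neither the second variation formula, nor the second fundamental form, nor an integration by parts.

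Section~\ref{sec:notation} fixes notation. Section~\ref{sec:conformal} gives the sign of the normal trace, and Section~\ref{sec:translations} computes the Laplacian of the volume. The two are combined in Section~\ref{sec:proof}.

\section{Setting and notation}\label{sec:notation}

Let $\gc$ be conformal to the round metric on $S^n$, and let $\Sigma$ be a closed submanifold of dimension $1\le k\le n-2$. It may be immersed and need not be orientable. Since $\Sigma$ has measure zero, we can choose a point $q\in S^n\setminus\Sigma$. Stereographic projection from $q$ is conformal, and identifies $(S^n\setminus\{q\},\gc)$ with
\[
(\R^n,e^{2f}g),\qquad g \text{ the Euclidean metric},\quad f\in C^\infty(\R^n).
\]
From now on $\Sigma$ is a closed submanifold of $\R^n$, and we use the following notation.

\begin{itemize}
\item $\nabla$, $\Hess$, $\Delta$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean operations on $\R^n$.
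\item $dg$ and $d\gc=e^{kf}dg$ are the volume elements induced on $\Sigma$ by the two metrics.
\item At a point of $\Sigma$, $E_1,\dots,E_n$ is a $g$-orthonormal basis with $E_1,\dots,E_k$ tangent to $\Sigma$. We write $\nabla^\top f$ for the tangential part of $\nabla f$, and set
\[
\tr_T\Hess f=\sum_{i=1}^k\Hess f(E_i,E_i),\qquad \tr_N\Hess f=\sum_{r=k+1}^n\Hess f(E_r,E_r).
\]
Thus $\Delta f=\tr_T\Hess f+\tr_N\Hess f$ along $\Sigma$.
\item $\tilde K$ is the sectional curvature of $\gc$, and $\tilde K_{\min}(x)$ is its minimum over the two-planes at $x$.
\end{itemize}

Stability is often phrased in terms of normal variations only. For closed $\Sigma$ this makes no difference, because any variation becomes normal after composing with diffeomorphisms of $\Sigma$, which do not change the volume.

\section{Preliminaries in conformal geometry}\label{sec:conformal}

The one result we quote is the classical formula for the curvature of $e^{2f}g$ \cite[Theorem 1.159]{Besse}: if $X,Y$ are $g$-orthonormal, then
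\begin{equation}\label{eq:curv}
\Hess f(X,X)+\Hess f(Y,Y)=-e^{2f}\tilde K(X,Y)-\big(|\nabla f|^2-X(f)^2-Y(f)^2\big).
\end{equation}

\begin{lemma}\label{lem:hess}
At every point of $\Sigma$,
\[
\tr_N\Hess f\le-\frac{n-k}{2}\big(e^{2f}\tilde K_{\min}+|\nabla^\top f|^2\big).
\]
\end{lemma}

\begin{proof}
If $X,Y$ are normal to $\Sigma$, the bracket in \eqref{eq:curv} is at least $|\nabla^\top f|^2$. Since $n-k\ge2$, we may apply \eqref{eq:curv} to the $n-k$ pairs $(E_{k+1},E_{k+2}),\dots,(E_{n-1},E_n),(E_n,E_{k+1})$. The left-hand sides add up to $2\tr_N\Hess f$.
\end{proof}

\section{Second variation of the \texorpdfstring{$k$}{k}-volume along translations}\label{sec:translations}

For $a\in\R^n$, let $F(a)$ be the $\gc$-volume of $\Sigma+a$. As translations are isometries of $g$,
\[
F(a)=\int_\Sigma e^{kf(x+a)}\,dg(x).
\]

\begin{proposition}\label{prop:laplacian}
If $\Sigma$ is minimal with respect to $\gc$, then
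\[
\Delta F(0)=k\int_\Sigma\tr_N\Hess f\,d\gc.
\]
\end{proposition}

\begin{proof}
Differentiation under the integral sign gives
\begin{equation}\label{eq:second}
\Delta F(0)=\int_\Sigma\Delta(e^{kf})\,dg=k\int_\Sigma\big(\Delta f+k|\nabla f|^2\big)\,d\gc.
\end{equation}
Now consider the variation $x\mapsto x+t\nabla f(x)$ of $\Sigma$. It multiplies the weight $e^{kf}$ by $1+tk|\nabla f|^2+O(t^2)$, and it multiplies $dg$ by
\[
\det\big(\delta_{ij}+2t\Hess f(E_i,E_j)+O(t^2)\big)_{1\le i,j\le k}^{1/2}=1+t\tr_T\Hess f+O(t^2).
\]
The first derivative of the $\gc$-volume vanishes by minimality, that is,
\begin{equation}\label{eq:first}
0=\int_\Sigma\big(\tr_T\Hess f+k|\nabla f|^2\big)\,d\gc.
\end{equation}
Subtract $k$ times \eqref{eq:first} from \eqref{eq:second}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma$ be minimal. By Proposition~\ref{prop:laplacian} and Lemma~\ref{lem:hess},
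\begin{equation}\label{eq:final}
\Delta F(0)\le-\frac{k(n-k)}{2}\int_\Sigma\big(e^{2f}\tilde K_{\min}+|\nabla^\top f|^2\big)\,d\gc.
\end{equation}
The right-hand side is negative because $\tilde K_{\min}>0$. Hence, for some coordinate vector $v$ of $\R^n$,
\[
\frac{d^2}{dt^2}\Big|_{t=0}\vol_{\gc}(\Sigma+tv)<0,
\]
and $\Sigma$ is unstable.
\end{proof}

This completes the proof of Corollary~\ref{cor:FT} as well. We close by using the gradient term in \eqref{eq:final}, which was not needed above, to recover Chen's result for conformal spheres and extend it to geodesics in every dimension $n\ge3$.

\begin{proposition}\label{prop:nonneg}
Theorem~\ref{thm:main} remains true if the sectional curvature of $\gc$ is only nonnegative.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is connected. By \eqref{eq:final}, it is enough to choose the pole $q$ so that $f$ is not constant on $\Sigma$. Write $\gc$ as $e^{2h}$ times the round metric of the unit sphere $S^n\subset\R^{n+1}$. Under stereographic projection from $q$, the round metric at $x\in S^n$ equals $(1-\langle x,q\rangle)^2g$, so
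\[
e^{f(x)}=e^{h(x)}\big(1-\langle x,q\rangle\big).
\]
Fix two distinct points $x,y\in S^n$ lying on $\Sigma$, and let $q$ tend to $x$ within the dense set $S^n\setminus\Sigma$. Then $e^{f(x)}$ tends to $0$, while $e^{f(y)}$ has a positive limit. Thus $f(x)\ne f(y)$ for $q$ close enough to $x$.
\end{proof}

\end{document}
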